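\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
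\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frt}{\mathfrak t}

\title{Orbits and 2-descent for plane quartic curves\\ without a marked point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a smooth scheme $X$ over $\bbZ$, with an action of $G=\SL_8/\mu_4$, whose orbits describe 2-descent on Jacobians of smooth plane quartics. If $C$ is such a curve over an infinite field $k$, of any characteristic and with or without a rational point, then a general line gives rise to an injection $J(k)/2J(k)\hookrightarrow G(k)\backslash X(k)$. The scheme $X$ classifies framed $E_7$-bundles on Weierstrass cubics, and Thorne's two spaces of type $E_7$ are among its fibres. We also show that $X$ cannot be replaced by a linear representation whose basic invariants are the coefficients of the quartic.
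\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph*{Motivation.}
Let $C$ be a smooth plane quartic over a field $k$, with Jacobian $J$. One would like to realize the elements of $J(k)/2J(k)$ as rational orbits of a reductive group, acting on a variety that is defined without reference to curves. Binary quartic forms do this for elliptic curves, and self-adjoint operators do it for hyperelliptic curves with a rational Weierstrass point \cite{BG}. Thorne \cite{Tho} solved the problem for plane quartics under two hypotheses: $k$ has characteristic $0$, and a point $P\in C(k)$ is given. There are four cases, named $E_7$, $\mathfrak e_7$, $E_6$ and $\mathfrak e_6$, in which the tangent at $P$ is respectively a simple tangent, a flex, a bitangent and a hyperflex.

The two Lie algebra cases have since been taken much further. Romano and Thorne \cite{RT} studied Selmer sets, and Laga \cite{Lag1,Lag2} constructed integral orbits for Selmer elements and bounded the average size of the 2-Selmer group. Kulkarni \cite{Kul} found an analogue in type $E_8$, and Laga and Romano \cite{LR} treated other gradings. These works are set in characteristic $0$, and the plane quartics in them carry a marked point. Rains and Sam \cite{RS} obtained a parametrization over all fields for a different problem, that of 3-descent on genus 2 curves with a Weierstrass point. The explicit descent of Bruin, Poonen and Stoll \cite{BPS} applies to general quartics, but uses \'etale algebras that depend on the curve.

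In this paper we remove both of Thorne's hypotheses, and we refine his injection to a bijection.

\paragraph*{Description of main results.}
Let $H$ be the split adjoint group of type $E_7$ over $\bbZ$. It has a split subgroup $G=\SL_8/\mu_4$ of maximal rank. The centre of $G$ is the image of an embedding $\theta:\mu_2\to H$, and $G$ is the identity component of the centralizer $H^\theta$. We have $\frh=\frg\oplus V$ with $V=\wedge^4\bbZ^8$, and we put $Y=H/H^\theta$. In characteristic $0$, $V$ and $Y$ are Thorne's spaces in cases $\mathfrak e_7$ and $E_7$.

Let $B=\bbA^3_\bbZ$ be the space of cubics $c(u)=u^3+c_1u^2+c_2u+c_3$. Let $E\to B$ be the projective curve $v^2=c(u)$, with origin $O$ and with $\mu_2$ acting on $v$. In \S\ref{sec_bundles} we define a $G$-scheme $X$, smooth and quasi-projective of relative dimension $70$ over $B$. It classifies certain $\mu_2$-equivariant $H$-torsors on $E$, trivialized at $O$ in such a way that $\mu_2$ acts there through $\theta$.

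On the side of curves, we replace the marked point by a line. Let $C$ have equation $f=0$, and let $S$ be the double plane $w^2=f$. We call a line $\ell$ \emph{admissible} if its inverse image in $S$ is geometrically integral and lies in the smooth locus of $S$. In characteristic not $2$, this says that $\ell$ is neither a bitangent nor a hyperflex. A general line is admissible in every characteristic.

The divisor $C\cap\ell$ has a cubic resolvent, which is a divisor on an affine line attached to $(C,\ell)$; see \S\ref{sec_quartics}. Let $\cS$ be the stack over $\bbZ$ of triples $m=(C,\ell,u)$, where $C$ is a smooth non-hyperelliptic curve of genus 3, $\ell$ is an admissible line in its canonical plane, and $u$ is a coordinate on this affine line. Such a coordinate always exists over a field. Writing the resolvent in terms of $u$ gives a morphism $\cS\to B$.

\begin{introtheorem}[Theorems \ref{thm_stack} and \ref{thm_stable}]\label{intro1}
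There is a $G$-invariant open subscheme $X^\circ\subset X$ such that $[X^\circ/G]$ is isomorphic, over $B$, to the stack of pairs consisting of an object $(C,\ell,u)$ of $\cS$ and a $J[2]$-torsor. Moreover:
\begin{enumerate}
\item Over $\bbZ[1/2]$, $X^\circ$ is the regular semisimple locus of $X$.
\item The fibres of $X$ above $u^3$ and $u^3+u^2$ are $V$ and $Y$. In every characteristic, their intersections with $X^\circ$ are their stable loci. The corresponding objects of $\cS$ are the pointed curves of cases $\mathfrak e_7$ (with a non-zero tangent vector at $P$) and $E_7$.
\end{enumerate}
\end{introtheorem}

For a field $k$ and $m\in\cS(k)$, let $X_m(k)$ be the set of points of $X^\circ(k)$ whose image in $\cS(k)$ is isomorphic to $m$. The action of $J[2]$ on $|2\Theta|\cong\bbP^7$ gives a map of pointed sets $\ob:H^1(k,J[2])\to\Br(k)$.

\begin{introtheorem}[\S\ref{sec_rational}]\label{intro2}
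Let $k$ be any field and let $m=(C,\ell,u)\in\cS(k)$. There is a canonical bijection
\[ G(k)\backslash X_m(k)\cong\ker(\ob)/\Aut(m), \]
compatible with extension of $k$. The set $\ker(\ob)$ contains $J(k)/2J(k)$, and it contains $\Sel_2(J)$ if $k$ is a global field.

If $k$ is infinite and $C$ is any smooth plane quartic over $k$, then a general $k$-rational line is admissible and gives $\Aut(m)=1$. For each such $m$ we obtain an injection
\[ J(k)/2J(k)\hookrightarrow G(k)\backslash X_m(k), \]
which extends to $\Sel_2(J)$ when $k$ is global.
\end{introtheorem}

The general fibre of $X\to B$ is not affine. One would prefer a linear representation whose ring of invariants is freely generated by the 15 coefficients of the quartic. Our last result shows that there is none, and that smooth affine varieties do no better. Let $\cQ=\bbA^{15}_\bbC$ be the space of ternary quartic forms.

\begin{introtheorem}[\S\ref{sec_obstruction}]\label{intro3}
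Let $G'$ be a complex reductive group, $X'$ a smooth connected affine $G'$-variety, and $f:X'\sslash G'\to\cQ$ a flat morphism. Suppose that on a dense open subset of $X'$ the stabilizer group scheme is isomorphic to the pullback of $J[2]$. Then $0$ is not in the image of $f$. In particular, $f$ is not an isomorphism.
\end{introtheorem}

\paragraph*{Methods.}
Friedman and Morgan \cite{FM} showed that $\frh$ and $H$ are spaces of framed bundles on the cuspidal and the nodal cubic. The framed moduli space for an arbitrary cubic over a field is studied by Fr\u{a}\c{t}il\u{a}, Gunningham and Li \cite{FGL}. We construct this space over $\bbZ$, and define $X$ as a component of the fixed locus of $\mu_2$.

Away from $2$, we follow Thorne's strategy of combining the period map of a del Pezzo surface with the theta group of $2\Theta$. The period map is that of M\'erindol \cite{Mer} and Looijenga \cite{Loo}. In place of Lurie's construction we use the Heisenberg subgroup of $G$, which appears in Kaletha's appendix to \cite{Tho}. This identifies an open subset of $X/\mu_2$ with a moduli space $Z$ of curves equipped with an embedding $J[2]\to\PGL_8$.

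In characteristic $2$ the surface $S$ is singular and this argument is unavailable. However, $X$ and $Z$ are both smooth over $\bbZ$, so the essential point is to compare them at the generic point of the fibre at $2$. There $S$ has seven nodes. We compute the periods of seven associated roots to first order, and find that they can be halved without leaving the smooth locus of $E$. The halves define an $\SL_2^7$-bundle which extends across the special fibre.

\paragraph*{Other remarks.}
The group $\Aut(m)$ cannot be omitted from Theorem \ref{intro2}, and the same qualification is needed in case $E_7$ of \cite[Theorem 2]{Tho}. For example, let $C$ be a general bielliptic quartic over $\bbC$, and let $P$ be a fixed point of its involution $\sigma$. This pair is in case $E_7$, and the corresponding points of $Y$ have stabilizer of order $2^7$. If $P'$ is the generic point of $C$ and $k=\bbC(C)$, then $[P'-P]$ and $[\sigma P'-P]$ give the same orbit. They are distinct in $J(k)/2J(k)$, because $\sigma$ acts non-trivially on $J[2]$.

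We mention three limits of our results. Over a small finite field, a quartic need not have an admissible line with $\Aut(m)=1$. In characteristic $2$, we identify $X^\circ$ with the stable locus only in the fibres $V$ and $Y$. Finally, the curves in cases $E_6$ and $\mathfrak e_6$ are covered by choosing a line other than the tangent at $P$; we do not extend Thorne's smaller spaces of type $E_6$.

\paragraph*{Organization of this paper.}
In \S\ref{sec_background} we collect facts about theta groups and about $E_7$. In \S\ref{sec_bundles} we construct and study $X$. Curves enter in \S\ref{sec_quartics}, where we prove Theorems \ref{intro1} and \ref{intro2}. Theorem \ref{intro3} is proved in \S\ref{sec_obstruction}.

\paragraph*{Notation.}
Torsors and cohomology are taken in the fppf topology. Gothic letters denote Lie algebras, and $[1/n]$ denotes base change to $\bbZ[1/n]$. We write $\bbE$ for the smooth locus of $E\to B$, identified with $\Pic^0_{E/B}$ by $a\mapsto\cO(a-O)$, and $\bbE^7$ for its seventh fibre power over $B$. A geometric point of an affine $G$-scheme is \emph{stable} if its orbit is closed and its stabilizer is finite.

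We use two standard facts repeatedly.
\begin{itemize}
\item[(H)] If $M$ is normal and noetherian and $M'\to M$ is affine, then a section defined outside a closed subset of codimension at least $2$ extends to $M$.
\item[(Z)] A separated morphism between smooth algebraic spaces of finite type over $\bbZ$, of the same pure relative dimension, is an open immersion if it is injective on geometric points.
\end{itemize}
For (Z), note that the morphism is quasi-finite, and birational on each component because the function fields have characteristic $0$. Zariski's main theorem then applies.

\section{Background}\label{sec_background}

\subsection{Heisenberg embeddings and descent}

Let $(J,\lambda)$ be a principally polarized abelian scheme of relative dimension $3$, and let $\cL$ be the pullback of the Poincar\'e bundle along $(1,\lambda)$. This is the bundle $2\Theta$, and it induces the polarization $2\lambda$. Thus $J[2]$ acts by translation on the $\bbP^7$-bundle $|\cL|$.

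A homomorphism $\rho:J[2]\to\PGL_8$ has a commutator pairing, obtained by lifting elements locally to $\GL_8$. We call $\rho$ a \emph{Heisenberg embedding} if this pairing is the Weil pairing.

\begin{lemma}\label{lem_heis}
The functor of Heisenberg embeddings is represented by the scheme $\Isom(|\cL|,\bbP^7)/J[2]$. It is smooth and affine over the base, with geometrically connected fibres of dimension $63$. It is a homogeneous space for $\PGL_8$ with stabilizer $J[2]$.
\end{lemma}

\begin{proof}
The commutator pairing of the theta group of $\cL$ is the Weil pairing \cite[\S23]{Mum}, so each trivialization of $|\cL|$ gives a Heisenberg embedding.

Conversely, given $\rho$, pull back $\GL_8$ to a central extension of $J[2]$ by $\bbG_m$. Its Baer difference with the theta group is commutative, hence locally split. So the two extensions are locally isomorphic. We now use the Stone--von Neumann theorem over a general base \cite[Ch.~V, \S2]{MB}: locally free representations of the theta group of weight $1$ and rank $8$ are locally isomorphic, and have only scalar endomorphisms. It follows that $\rho$ locally comes from a trivialization of $|\cL|$.

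An element of $\PGL_8$ centralizing $\rho$ defines a character of $J[2]$ by taking commutators. Since the Weil pairing is perfect, multiplication by a unique element of $J[2]$ makes this character trivial. The product then lifts locally to a scalar. So the centralizer is $J[2]$, and the lemma follows.
\end{proof}

Over a field $k$, let $\ob(\nu)$ be the Brauer class of the twist of $|\cL|$ by $\nu\in H^1(k,J[2])$. The following is known; see \cite[\S4]{PR} and \cite[\S1.3]{Tho}.

\begin{lemma}\label{lem_ob}
The map $\ob$ vanishes on $J(k)/2J(k)$, and on $\Sel_2(J)$ if $k$ is global.
\end{lemma}

\begin{proof}
Let $a\in J(k)$. Sending $b$ to $t_b^*$ gives a $J[2]$-equivariant morphism from $[2]^{-1}(a)$ to $\Isom(|\cL|,|\cL\otimes\lambda(a)|)$. The twist of $|\cL|$ by $[2]^{-1}(a)$ is therefore $|\cL\otimes\lambda(a)|\cong\bbP^7_k$. The second assertion follows from the first, applied to the completions, and the injectivity of $\Br(k)\to\prod_v\Br(k_v)$.
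\end{proof}

\subsection{A torus in $E_7$}\label{sec_torus}

Let $T_0\subset G$ be the diagonal torus. Index the standard basis of $\bbZ^8$ by $\bbF_2^3$, so that the weights of $V$ correspond to subsets of size $4$. The seven linear hyperplanes give pairwise orthogonal roots $\beta_1,\dots,\beta_7$ of $H$. We get commuting homomorphisms $\eta_i:\SL_2\to H$ over $\bbZ$, with product $\eta:\SL_2^7\to H$.

For the rest of this subsection we work over $\bbZ[1/2]$, and also write $\theta$ for the involution $\Ad\theta(-1)$. Put
\[ \tau(s)=\frac12\begin{pmatrix}s+s^{-1}&s-s^{-1}\\ s-s^{-1}&s+s^{-1}\end{pmatrix},\qquad \check\delta_i=\eta_i\circ\tau. \]
The images of the $\check\delta_i$ generate a split maximal torus $T\subset H$ on which $\theta$ acts by inversion. The $\check\delta_i$ are the coroots of pairwise orthogonal roots $\delta_i$ in the root lattice $\Lambda=X^*(T)$. Write $\lambda\mapsto\check\lambda$ for the identification of $\Lambda$ with the coroot lattice, and $W=\Aut(\Lambda)$ for the Weyl group.

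The group $A=\{\check\lambda(-1)\mid\lambda\in\Lambda\}$ is the quotient of $\Lambda/2\Lambda$ by the radical of its pairing. It is a symplectic space of dimension $6$ over $\bbF_2$. It is classical that $W/\{\pm1\}=\Sp(A)$, and that the $63$ pairs $\pm\alpha$ of roots map bijectively to the non-trivial elements of $A$. In particular, the seven elements
\begin{equation}\label{eq_lagr}
\check\delta_i(-1)=\check\beta_i(-1)\in T_0
\end{equation}
are the non-trivial elements of a Lagrangian subspace $A_0\subset A$.

\begin{lemma}\label{lem_N}
The group scheme $N=G\cap N_H(T)$ is finite \'etale, and is an extension of $W$ by $A$. The commutator pairing of $A\to\PGL_8$ is the symplectic form of $A$.
\end{lemma}

\begin{proof}
First work over an algebraically closed field. The fixed group of $\theta$ in the simply connected cover $H_{\rm sc}$ is connected \cite[Theorem 8.1]{Ste}, so its image is $G$. Hence $G\cap T$ is the image of $T_{\rm sc}[2]$, which is $A$.

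For each root of $T$, the involution $\theta$ preserves the root $\SL_2$ and acts on it as conjugation by a representative of the reflection. This representative lies in the fixed group of $\theta$ in $\SL_2$, which is a torus, and so it maps into $G$. Thus $N\to W$ is surjective.

The smooth group scheme $N_H(T)^\theta$ is therefore a union of $T[2]$-torsors indexed by $W$. Since $N$ is open and closed in it, $N$ is finite \'etale.

The commutator pairing is $\Sp(A)$-invariant, so it is trivial or equal to the symplectic form. If it were trivial, $A$ would map into a maximal torus of $\PGL_8$, and we would have $\frg^A\neq0$. But no root is trivial on $A$, so $\frh^A=\frt\subset V$.
\end{proof}

\section{A space of bundles with involution}\label{sec_bundles}

Call a vector bundle on a base change of $E$ \emph{homogeneous} if on each geometric fibre it is a successive extension of line bundles of degree $0$. A \emph{framing} of a bundle or torsor is a trivialization along $O$. Let $H_E$ be the functor on $B$-schemes of framed $H$-torsors $\cP$ on $E$ such that $\ad\cP$ is homogeneous. Let $\Div^n$ be the quasi-projective $B$-scheme of relative effective divisors of degree $n$ on $E$ that are supported in $\bbE$.

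\begin{proposition}\label{prop_rep}
The functor $H_E$ is represented by a smooth $B$-scheme, with tangent space $H^1(\ad\cP(-O))$ at $\cP$. There is an affine morphism of finite type $\chi:H_E\to\Div^{133}$, independent of the framing, which records the line bundles in a filtration of $\ad\cP$.
\end{proposition}

\begin{proof}
We use the spectral construction of \cite{FMW}. Let $p$ be the projection from $E$ to the base, and note that $R^1p_*\cO$ and $\cO(O)|_O$ are trivial. Let $\cV$ be homogeneous of rank $n$. Induction on the rank in each fibre shows that $R^1p_*\cV(O)=0$, that $M=p_*\cV(O)$ is locally free of rank $n$, and that there is an exact sequence
\[ 0\to p^*M\xrightarrow{\rm ev}\cV(O)\to\cT\to0, \]
with $\cT$ finite and flat over the base and supported in $\bbE$. The connecting map $p_*\cT\to M$ is an isomorphism.

By duality, $\mathrm{Ext}^1(\cT,p^*M)=\Hom(p_*\cT,M)$. So $\cV(O)$ is the universal extension of $\cT$. The formation of this extension is exact in $\cT$, and takes the skyscraper at $a$ to $\cO(a)$. It follows that $\cV\mapsto\cT$ is an equivalence onto the sheaves of this kind of length $n$. It also follows that a bundle of degree $0$ on a fibre is homogeneous exactly when $H^1(\cV(O))=0$ and $\mathrm{ev}$ is injective with cokernel supported in $\bbE$. This is an open condition.

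Let $D(\cV)\in\Div^n$ be the divisor of $\det(\mathrm{ev})$. Then $\cT$ is an $\cO_{D(\cV)}$-module. We claim that, over any base, the framed bundles with a given divisor $D$ are classified by a relatively affine scheme of finite type.

Suppose first that $D$ is disjoint from $O$. Then $\mathrm{ev}$ identifies framings of $\cV$ with bases of $M\cong p_*\cT$. The functor is therefore a closed subscheme of the affine scheme of algebra homomorphisms from $p_*\cO_D$ to $n\times n$ matrices. In general, the pullback of $\mathrm{ev}$ along a section $a$ of $\bbE$ computes $Rp_*\cV(O-a)$. Hence twisting $\cV$ by a framed line bundle of degree $0$ translates $D(\cV)$. \'Etale locally we can move $D$ away from $O$ in this way, and the claim follows by descent.

The adjoint representation $H\to\GL_{133}$ is a closed immersion, and $\GL_{133}/H$ is affine since $H$ is reductive \cite{Ses}. Reductions to $H$ of a framed bundle are thus sections of an affine $E$-scheme of finite type, with prescribed value along $O$. As $E$ is projective and flat, these are classified by an affine scheme of finite type over the base. This gives $H_E$ and $\chi(\cP)=D(\ad\cP)$. Framed torsors on a curve deform without obstruction and have the stated tangent space, so $H_E$ is smooth.
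\end{proof}

The group $H$ acts on $H_E$ by changing the framing, and $\mu_2$ acts through its action on $E$. These actions commute. The fixed scheme of the subgroup
\[ \{(\theta(\zeta),\zeta)\mid\zeta\in\mu_2\}\subset H\times\mu_2 \]
is closed in $H_E$, and it is smooth over $B$ because $\mu_2$ is linearly reductive \cite[Proposition A.8.10]{CGP}. \emph{We define $X$ to be the connected component of this fixed scheme that contains the trivial torsor.} It is $G$-invariant and affine over $\Div^{133}$. Its relative tangent space at the trivial torsor is $(\frh\otimes H^1(\cO_E))^{\mu_2}\cong V$, so it has relative dimension $70$.

\begin{proposition}\label{prop_fibres}
As $G$-schemes over $\bbZ$, we have $X_{u^3}\cong V$ and $X_{u^3+u^2}\cong Y$. Both are affine.
\end{proposition}

\begin{proof}
Put $s=v/u$. The curve $E_c$ is obtained from $\bbP^1$ by contracting the subscheme $s^2=0$, respectively $s^2=1$, to a point. A torsor has homogeneous adjoint bundle exactly when its pullback to $\bbP^1$ is fibrewise trivial, and the framing then trivializes this pullback. So $H_{E_c}$ is the space of gluing data, as in \cite{FM}.

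In the first case this space is $\frh$, and the action of $\mu_2$ on $E_c$ induces scalar multiplication. The fixed scheme is $V$.

In the second case it is the space of maps $\varphi:\mu_2\to H$ modulo right multiplication by constants. Normalize so that $\varphi(1)=1$. Then $\varphi$ is fixed exactly when $s\mapsto\theta(s)\varphi(s)$ is a homomorphism. The fixed scheme is thus the affine scheme $\Hom(\mu_2,H)$. The geometric conjugacy classes in it correspond to the four Weyl orbits on $X_*(T_0)/2X_*(T_0)$, and have dimensions $0$, $54$, $64$ and $70$. Therefore $X_c$ is the class of $\theta$, which is $Y$.
\end{proof}

\subsection{Regular semisimple bundles}

In this subsection we work over $\bbZ[1/2]$. Framed $T$-torsors of degree $0$ on $E$ are classified by $T_E=\Hom(\Lambda,\bbE)$. Both $\theta$ and the involution of $E$ act on $T_E$ by inversion, so extension of structure group gives an $N$-equivariant morphism $T_E\to X$. It is injective on geometric points: $\kappa(\alpha)$ is recovered from the isotypic summand of the adjoint bundle whose fibre at $O$ contains the root space $\frh_\alpha$.

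Let $U\subset T_E$ be the open set where $\kappa(\alpha)\neq0$ for all roots $\alpha$. A geometric point of $X$ is \emph{regular semisimple} if it lies in the $H$-orbit of a point of $U$. On $V$ and $Y$ this is the usual notion.

\begin{proposition}\label{prop_rs}
The morphism $(G\times U)/N\to X[1/2]$ is an open immersion. Its image $X^\rs$ is the regular semisimple locus.
\end{proposition}

\begin{proof}
Work at a geometric point of $B$. The stabilizer of $\kappa\in U$ in $H$ is the automorphism group of the torsor. It contains $T$ and has Lie algebra $H^0(\ad\cP)=\frt$, so its identity component is $T$. Thus an element of $H$ which takes one point of $U$ to another normalizes $T$. Our morphism is therefore injective on geometric points, and (Z) applies.

Now suppose that $\cP=h\kappa$ lies in $X$, where $h\in H$ and $\kappa\in U$. The torus $T'=hTh^{-1}$ is the connected stabilizer of $\cP$, so it is $\theta$-stable. Let $d_\pm$ be the dimensions of the eigenspaces of $\theta$ on $\frt'$. Taking $\mu_2$-invariants in the exact sequence
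\[ 0\to\frt'\to\frh\to H^1(\ad\cP(-O))\to\frt'\otimes H^1(\cO_E)\to0 \]
gives $70=63-d_++d_-$. So $d_-=7$, and $\theta$ inverts $T'$. In characteristic not $2$, the maximal tori inverted by $\theta$ are all $G$-conjugate \cite{Ric}. We may therefore choose $g\in G$ such that $gh$ normalizes $T$, and then $g\cP\in U$.
\end{proof}

\subsection{A family of bundles over $\bbZ$}

The torus $T$ does not extend to a torus of $H$ over $\bbZ$. The next result provides a substitute.

\begin{proposition}\label{prop_j}
The morphism $\bbE^7[1/2]\to T_E\to X$, $a\mapsto\sum\check\delta_i\otimes a_i$, extends to a morphism $j:\bbE^7\to X$. The morphism $G\times\bbE^7\to X$, $(g,a)\mapsto g\,j(a)$, takes the generic point of $(G\times\bbE^7)_{\bbF_2}$ to the generic point $\omega'$ of a component of $X_{\bbF_2}$. The centre of $G$ acts freely near $\omega'$.
\end{proposition}

\begin{proof}
For a section $a$ of $\bbE$, let $L_a$ be the corresponding framed line bundle. Pull it back along the action $\mu_2\times E\to E$, and push it forward along the projection to $E$. We obtain a bundle $\cV_a$ of rank $2$, framed by the basis $1,\zeta$ of $\cO(\mu_2)$.

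In characteristic $2$, $\cV_a$ is an extension of $L_a$ by itself. Over $\bbZ[1/2]$ it is $L_a\oplus L_a^{-1}$, with summands framed by $(1\pm\zeta)/2$. In other words, it is induced from $L_a$ by $\tau$. Its determinant gives a morphism $\bbE\to\bbE$ which vanishes over $\bbZ[1/2]$, hence everywhere. So $\cV_a$ is a framed $\SL_2$-torsor.

Put $j(a)=\eta_*(\cV_{a_1},\dots,\cV_{a_7})$. Each $\cV_{a_i}$ has fibrewise a Borel reduction of degree $0$, so $j(a)\in H_E$. The morphism $j$ factors through the closed subscheme $X$ because it does so over $\bbZ[1/2]$.

The scheme $(G\times\bbE^7)_{\bbF_2}$ is irreducible of dimension $73$, which is the dimension of $X_{\bbF_2}$. Quasi-finiteness and freeness are open conditions. So it is enough to find one point in characteristic $2$ at which our morphism is quasi-finite and has image in the free locus. We look above $c=u^3$, where $X_c=V$ and the centre acts freely on $V\smallsetminus\{0\}$. It suffices to show that $G\times\bbG_a^7\to V$ is dominant over $\overline\bbF_2$.

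Here $j(a)=\sum a_i(e_{\beta_i}+e_{-\beta_i})$, where $e_{\pm\beta_i}$ are the root vectors defined by $\eta_i$; this follows over $\bbZ[1/2]$ by differentiating $\tau$. Let $V_1$ be the span of the $e_{\pm\beta_i}$, and let $\frn$ be the sum of the other $112$ root spaces of $T_0$. The operator $\ad j(a)$ preserves $\frn$, and interchanges $\frn\cap\frg$ and $\frn\cap V$. Diagonalizing in characteristic $0$ shows that its determinant on $\frn$ is
\[ \prod_{\alpha\neq\pm\beta_1,\dots,\pm\beta_7}\ \sum_i\langle\alpha,\check\beta_i\rangle a_i. \]
Each factor has coefficients in $\{0,\pm1\}$, not all zero, so the product is non-zero modulo $2$. Thus $[\frg,j(a)]+V_1=V$ for general $a$, and $G\times V_1\to V$ is dominant. Finally, $T_0\cdot j(\bbG_a^7)$ is dense in $V_1$ because the $\beta_i$ are linearly independent.
\end{proof}

\section{Plane quartic curves}\label{sec_quartics}

We begin by completing the definition of $\cS$. Given $(C,\ell)$, embed $\ell$ as a conic by its anticanonical system. The conics containing the divisor $C\cap\ell$ form a pencil. The \emph{resolvent line} is the complement in this pencil of the member $\ell$. A \emph{coordinate} on it is an isomorphism of the pencil with $\bbP^1$ that takes this member to $\infty$.

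Explicitly, let $\ell$ be $z=0$, write $f(x,y,0)=g(x,y)=\sum g_ix^{4-i}y^i$, and put $(\xi_0,\xi_1,\xi_2)=(x^2,xy,y^2)$. The resolvent line consists of the conics
\begin{equation}\label{eq_pencil}
g_0\xi_0^2+g_1\xi_0\xi_1+g_2\xi_1^2+g_3\xi_1\xi_2+g_4\xi_2^2+u(\xi_1^2-\xi_0\xi_2)=0.
\end{equation}
The singular ones are cut out by the half-discriminant, which up to sign is
\[ u^3+g_2u^2+(g_1g_3-4g_0g_4)u+g_0g_3^2+g_1^2g_4-4g_0g_2g_4. \]
In any coordinate this divisor is given by a unique monic cubic $c$, and this defines $\cS\to B$. Admissibility is an open condition. So $\cS$ is a separated Deligne--Mumford stack, smooth over $\bbZ$ of relative dimension $6+2+2=10$.

If $\ell$ is admissible, then $g$ is not a square on any geometric fibre, so it has a simple root. Thus the stack $\cS^+$, obtained by adding a point $Q$ at which $C\cap\ell$ is \'etale, is an \'etale cover of $\cS$. Locally on $\cS^+$ we can arrange that $Q=(1:0:0)$, $g_0=0$ and $g_1=1$. The tangent to \eqref{eq_pencil} at $Q$ then meets the conic $\ell$ again at $x/y=u$. This identifies the resolvent line canonically with $\ell\smallsetminus Q$, and we can take $x/y$ to be the given coordinate. We arrive at the \emph{normal form}
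\begin{equation}\label{eq_normal}
f=y^4c(x/y)+z\,h(x,y,z),\qquad\deg h=3.
\end{equation}
It is unique up to the substitutions
\begin{equation}\label{eq_subst}
(x,y,z)\mapsto(x+r_1z,\ y+r_2z,\ r_3z).
\end{equation}

Let $\cF\subset\bbA^{13}_\bbZ$ be the open set of forms \eqref{eq_normal} for which $C$ is smooth and $\ell$ is admissible. Then $\cF\to\cS$ is smooth and surjective. The morphism $\cF\to B$ is also surjective: Bertini's theorem applies on $z\neq0$, and along $z=0$ we only need $h$ to be non-zero at finitely many points. In the normal form, the inverse image $K\subset S$ of $\ell$ is identified with $E_c$ by $(u,v)=(x/y,w/y^2)$, and $-K_S$ restricts to $2O$.

\subsection{Construction of orbits away from 2}

In this subsection we work over $\bbZ[1/2]$. The surface $S$ is then a del Pezzo surface of degree $2$; we refer to \cite{Dem} for its basic properties.

Over $\cS^+$, the normal form provides a double plane $S$ and an isomorphism $\psi:\Pic^0(K)\cong\bbE$. These descend to $\cS$. Indeed, on $\cS^+\times_\cS\cS^+$ there are \'etale locally two isomorphisms between the two double planes. They differ by the covering involution, which acts as $-1$ on $\Pic^0(K)$. Each induces an automorphism of $\bbE$. This automorphism is $\pm1$ at the generic points, where $E_c$ is a generic elliptic curve, and hence everywhere. So exactly one of the two isomorphisms respects $\psi$, and this gives the descent datum.

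Over an algebraically closed field, $(C,\ell,u)\mapsto(S,K,\psi)$ is an equivalence from the objects of $\cS$ above $c$ to the triples consisting of a del Pezzo surface of degree $2$, an integral anticanonical curve, and an isomorphism $\Pic^0(K)\cong\bbE_c$. To invert it, recover $(C,\ell)$ from the anticanonical map and choose $Q$. Then $\psi$ comes from a unique isomorphism $(K,Q)\cong(E_c,O)$. This gives a coordinate on $\ell\smallsetminus Q$, and so on the resolvent line. By the previous paragraph, the result does not depend on $Q$.

A \emph{marking} is an isometry of $\Lambda$ with $K_S^\perp\subset\Pic(S)$, where the sign of the intersection form is reversed. Markings form a $W$-torsor $\widetilde\cS\to\cS[1/2]$. Restricting line bundles to $K$ and applying $\psi$ defines a $W$-equivariant \emph{period map} $\kappa:\widetilde\cS\to T_E$. The following is a version of the Torelli theorems of \cite{Mer,Loo}.

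\begin{proposition}\label{prop_torelli}
The period map is an isomorphism $\widetilde\cS\cong U$.
\end{proposition}

\begin{proof}
Work over an algebraically closed field. Realize $\Lambda$ as the orthogonal complement of $3e_0-e_1-\dots-e_7$ in the standard lattice $I=\bigoplus_{i=0}^7\bbZ e_i$. A marking is the same as a presentation of $S$ as the blow-up of a plane at seven ordered points. The curve $K$ maps isomorphically to a plane cubic containing these points in its smooth locus.

Let $\kappa\in\Hom(\Lambda,\bbE_c)$. Since $I=\Lambda\oplus\bbZ e_7$, there is a unique extension $I\to\Pic(E_c)$ with $e_7\mapsto\cO(O)$. It sends each $e_i$, $i\geq1$, to $\cO(p_i)$ for a point $p_i\in\bbE_c$. It sends $e_0$ to a bundle of degree $3$, which embeds $E_c$ in a plane.

The blow-up at the $p_i$ is del Pezzo exactly when the points are distinct, no three are collinear, and no six lie on a conic. These conditions say that $\kappa$ kills no root. Conversely, a marked triple $(S,K,\psi)$ with period $\kappa$ is isomorphic to this blow-up in a unique way. This is because there is a unique isomorphism $K\cong E_c$ that induces $\psi$ and takes $K\cap e_7$ to $O$.

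So $\widetilde\cS$ is an algebraic space, and the period map is a bijection from its geometric points to those of $U$. Now apply (Z).
\end{proof}

Let $Z\to\cS$ be the space of Heisenberg embeddings of $J[2]$, defined over all of $\bbZ$. By Lemma \ref{lem_heis}, it is smooth over $\bbZ$ with irreducible fibres of dimension $73$, and
\begin{equation}\label{eq_gerbe}
[Z/\PGL_8]=\{(m,\nu)\mid m\in\cS,\ \nu\text{ a }J[2]\text{-torsor}\}.
\end{equation}
The $\PGL_8$-torsor attached to $(m,\nu)$ is the one defined by the twist of $|\cL|$ by $\nu$.

\begin{lemma}
The stack $Z$ is a separated algebraic space over $\bbZ$.
\end{lemma}

\begin{proof}
We must show that an automorphism $\sigma$ of $C$, in any characteristic, is trivial if it acts trivially on the group scheme $J[2]$. On $J$ we have $\sigma=1-2\epsilon$ for an endomorphism $\epsilon$. The eigenvalues of $\sigma$ are roots of unity congruent to $1$ modulo $2$, so $\sigma^2=1$. Then $\epsilon$ is an idempotent fixed by the Rosati involution. A polarized Jacobian is indecomposable, so $\sigma=\pm1$ on $J$. Since $C$ is not hyperelliptic, $\sigma=1$.
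\end{proof}

\begin{proposition}\label{prop_odd}
There is a $G$-equivariant morphism $X^\rs\to Z[1/2]$ over $B$ which is a torsor under the centre $\mu_2$ of $G$. It takes $\kappa\in U$ to the marked object with period $\kappa$, equipped with the embedding $J[2]\cong A\subset\PGL_8$ given by its marking.
\end{proposition}

\begin{proof}
Over $\widetilde\cS$, restriction of line bundles to the ramification curve $C\subset S$ induces a symplectic isomorphism $A\cong J[2]$. In characteristic $0$ this is \cite[Propositions 3.2 and 3.3]{Tho}. It follows over $\bbZ[1/2]$ because both groups are finite \'etale.

Lemmas \ref{lem_heis} and \ref{lem_N} and Proposition \ref{prop_torelli} now give
\[ Z\times_\cS\widetilde\cS\cong(\PGL_8/A)\times U, \]
where $gA$ corresponds to the embedding $\Ad(g)|_A$. If $n\in N$ lifts $w\in W$, then changing the marking by $w$ takes $(gA,\kappa)$ to $(gn^{-1}A,w\kappa)$. Hence $Z[1/2]=[(\PGL_8\times U)/N]$, and we conclude by Proposition \ref{prop_rs}.
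\end{proof}

\subsection{The prime 2}

Let $R$ be a complete discrete valuation ring with fraction field $F$ of characteristic $0$ and algebraically closed residue field of characteristic $2$. We freely replace $R$ by finite extensions, and denote reduction by a bar.

Let $f\in\cF(R)$ reduce to the generic point of $\cF_{\bbF_2}$. Then $\bar c$ is separable. The curve $\bar C$ is ordinary \cite{SV}, so the connected part $J[2]^0$ of $J[2]$ is isomorphic to $\mu_2^3$, and $J[2]^0(F)$ is a Lagrangian in $J[2](F)$. Since $\Sp(A)$ acts transitively on Lagrangians, we can choose a marking of $S_F$ under which it corresponds to $A_0$. Let $\kappa\in U(F)$ be the period.

\begin{lemma}\label{lem_periods}
We have $\kappa=\sum\check\delta_i\otimes a_i$ for some $a\in\bbE^7(R)$ which reduces to the generic point of $\bbE^7_{\bbF_2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: critical points.} We claim that the partial derivatives of a general quartic in characteristic $2$ have seven common zeros that are non-degenerate and impose independent conditions on cubics. These properties persist under deformation, so one example suffices. We take $xyz(x+y+z)$, which underlies Wall's model \cite{Wal}. Its critical points are the points of $\bbP^2(\bbF_2)$, and they are non-degenerate. For each of them, any three $\bbF_2$-lines that miss it cover the other six.

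Let $p_1,\dots,p_7$ be these points for $\bar f$. They lie neither on $\bar C$ nor on $z=0$, and we now set $z=1$. Non-degeneracy means that $\bar f_{xy}(p_i)\neq0$. Define
\[ \bar t_i=\bar f_{xy}(p_i)^2/\bar f(p_i). \]
Vary $\bar f$ to first order by a polynomial $h$ of degree at most $3$, which leaves $\bar c$ fixed. Then $1/\bar t_i$ varies by $h(p_i)/\bar f_{xy}(p_i)^2$, because $p_i$ is critical and squares have derivative zero. These seven variations are independent. It follows that $\bar c_1,\bar c_2,\bar c_3,\bar t_1,\dots,\bar t_7$ are algebraically independent over $\bbF_2$.

\emph{Step 2: a root for each critical point.} Fix $p=p_i$. We solve over $R$ the equation
\begin{equation}\label{eq_hensel}
f=t\,(b^2+b\,x'y'-x'^2h_3-y'^2h_1-4h_1h_3),\qquad x'=x-x_0,\quad y'=y-y_0,
\end{equation}
for scalars $t,b,x_0,y_0$ and polynomials $h_1,h_3$ of degree at most $2$.

Over the residue field take $(x_0,y_0)=p$. Then $\bar f\equiv\bar f(p)+\bar f_{xy}(p)x'y'$ modulo $(x'^2,y'^2)$. So there is a solution with $t=\bar t_i$ and $b=\bar f(p)/\bar f_{xy}(p)$. At this solution, the derivatives of the right side with respect to $h_1,h_3$ span the part of degree at most $4$ of the ideal $(x'^2,y'^2)$. Modulo this ideal, the derivatives with respect to $x_0,y_0,b,t$ are
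\[ tby',\qquad tbx',\qquad tx'y',\qquad b^2+bx'y'. \]
The differential is therefore surjective, and Hensel's lemma gives a solution over $R$.

Put $q_1=x'^2+4h_1$, $q_2=x'y'+2b$ and $q_3=y'^2+4h_3$, and homogenize these to quadratic forms. Choose $s\in F$ with $s^2=t/4$. Then \eqref{eq_hensel} becomes
\[ f=s^2(q_2^2-q_1q_3). \]
As is classical, such an expression gives a root. The divisor $\Gamma=\{q_1=0,\ w=sq_2\}$ on $S_F$ maps isomorphically to a plane conic. So $\Gamma\cdot K_S=-2$, and $\Gamma^2=0$ by adjunction. Hence $\gamma_i=\Gamma+K_S$ is a root in $K_S^\perp$.

\emph{Step 3: restriction to $C$ and to $K$.} On $C_F$, twice the divisor $\Gamma|_C$ is cut out by $q_1$. Since $\bar q_1$ is the square of a linear form, $\Gamma|_C$ specializes to a line section. Therefore $\gamma_i|_C$ reduces to zero, and lies in $J[2]^0(F)$.

On $K=E_c$, the divisor $\Gamma|_K$ is given by $q_1(u,1,0)=0$ and $v=su$. The quadratic $q_1(u,1,0)$ has unit leading coefficient, so the sum of its roots is in $R$. The third point of $E_c$ on the line $v=su$ is $-\kappa(\gamma_i)$. The three roots of $c(u)-s^2u^2$ have sum $s^2-c_1$. We conclude that
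\begin{equation}\label{eq_period}
4\,u(\kappa(\gamma_i))\in t+4R.
\end{equation}
The $\bar t_i$ are distinct, so the pairs $\pm\gamma_i$ are distinct. They are therefore the seven pairs of roots that map to $A_0$. After renumbering, $\gamma_i=\pm\delta_i$.

\emph{Step 4: halving.} The map $\bbE_F^7\to\Hom(\Lambda,\bbE_F)$ is an isogeny, so we can write $\kappa=\sum\check\delta_i\otimes a_i$ with $a_i\in\bbE(F)$. Then $2a_i=\kappa(\delta_i)$. The duplication formula shows that $u_i=u(a_i)$ satisfies
\[ c'(u_i)^2=\bigl(4u(2a_i)+4c_1+8u_i\bigr)\,c(u_i). \]
By \eqref{eq_period}, this is a monic quartic equation over $R$. So $u_i\in R$, and $\bar c'(\bar u_i)^2=\bar t_i\,\bar c(\bar u_i)$. Since $\bar c$ is separable and $\bar t_i\neq0$, both $\bar c'(\bar u_i)$ and $\bar c(\bar u_i)$ are non-zero. Thus $a_i\in\bbE(R)$, and $\bar t_i$ is a rational function of $\bar c$ and $\bar a_i$. By Step 1, the field generated by $\bar c$ and $\bar a$ has transcendence degree $10=\dim\bbE^7_{\bbF_2}$.
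\end{proof}

We can now prove the main part of Theorem \ref{intro1}.

\begin{theorem}\label{thm_stack}
There is a $G$-invariant open subscheme $X^\circ\subset X$ with $X^\circ[1/2]=X^\rs$, such that the morphism of Proposition \ref{prop_odd} extends to a $G$-equivariant $\mu_2$-torsor $X^\circ\to Z$. Consequently $[X^\circ/G]$ is isomorphic to the stack \eqref{eq_gerbe}.
\end{theorem}

\begin{proof}
The morphism $\chi:X\to\Div^{133}$ is affine and $G$-invariant. Taking invariants under the centre of $G$ gives a normal scheme $\bar X=X/\mu_2$, affine over $\Div^{133}$, with an action of $\PGL_8$. Proposition \ref{prop_odd} gives an equivariant open immersion $\phi:Z[1/2]\to\bar X$. Let $\omega$ be the generic point of $Z_{\bbF_2}$. It has codimension $1$, so it has a neighbourhood which is a scheme.

\emph{Step 1: $\phi$ is defined at $\omega$.} Choose $R$ as above, dominating the local ring of $Z\times_\cS\cF$ at the generic point of its fibre at $2$. We get a form $f\in\cF(R)$ and a Heisenberg embedding $\rho\in Z(R)$. Choose the marking and $a\in\bbE^7(R)$ as in Lemma \ref{lem_periods}.

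We claim that the embedding $\rho_0:J[2]_F\cong A\subset\PGL_8$ extends over $R$. Write $J[2]=J[2]^0\times A_1$ with $A_1$ constant. By \eqref{eq_lagr}, $\rho_0$ maps $J[2]^0_F\cong\mu_2^3$ to the diagonal torus. This map is given by characters, so it extends. Next, for $\lambda\in\Lambda$ we have $2\check\lambda=\sum n_i\check\delta_i$ with $n_i=\langle\delta_i,\check\lambda\rangle$. Therefore
\[ \check\lambda(-1)=\prod_i\eta_i\begin{pmatrix}0&\sqrt{-1}\\ \sqrt{-1}&0\end{pmatrix}^{n_i}\in H(R)\cap G(F)=G(R). \]
So $\rho_0$ also extends on $A_1$. By flatness the two extensions commute and define a Heisenberg embedding over $R$.

By Lemma \ref{lem_heis}, after a finite extension we have $\rho=g\rho_0$ with $g\in\PGL_8(R)$. Now $\phi(\rho_{0,F})$ is the image of $\kappa$, which extends to $j(a)\in X(R)$. Hence $\phi(\rho_F)$ extends to a point of $\bar X(R)$. Since $R$ dominates the discrete valuation ring $\cO_{Z,\omega}$, the map $\phi$ is defined at $\omega$.

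\emph{Step 2: $\phi$ extends to $Z$.} By (H), it is enough to extend $\chi\circ\phi$. This morphism is given by a divisor $D\subset\bbE\times_BZ[1/2]$, equal to $7O+\sum_\alpha\kappa(\alpha)$ after a choice of marking.

We claim that the closure of $D$ in $E\times_BZ$ lies in $\bbE\times_BZ$. It suffices to take any $f\in\cF(R)$, without the genericity assumption, and to show that $\kappa(\alpha)\in\bbE(R)$. The line bundle $\alpha$ on $S_F$ extends to the smooth locus of $S$ over $R$, since that locus is regular. By admissibility it contains $K$. Restriction to $K$ gives the required point of $\Pic^0(K)(R)$.

The closure of $D$ is thus a Cartier divisor on the regular space $\bbE\times_BZ$, and is proper over $Z$. It contains no fibre, since every fibre of $E$ in characteristic $2$ is singular. It is therefore a relative divisor, and extends $\chi\circ\phi$. The resulting morphism $\phi:Z\to\bar X$ is equivariant by density.

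\emph{Step 3: $\phi$ is an open immersion near $\omega$.} The closure of $\phi(Z_{\bbF_2})$ is irreducible and $G$-invariant, and contains the image of $j(\bar a)$. Since $\bar a$ is generic, Proposition \ref{prop_j} shows that $\phi(\omega)$ is the image of $\omega'$. The local ring of $\bar X$ at this point is a discrete valuation ring. It is dominated by $\cO_{Z,\omega}$ and has the same fraction field, so the two rings are equal.

\emph{Step 4: conclusion.} Let $Z_1\subset Z$ be the inverse image of the open subset of $\bar X$ above which $\mu_2$ acts freely. It contains $Z[1/2]$ and $\omega$, so its complement has codimension at least $2$. Over $Z_1$ we have the $G$-equivariant $\mu_2$-torsor $Z_1\times_{\bar X}X$.

A $\mu_2$-torsor is a line bundle with a trivialization of its square. On a regular space, such data and their isomorphisms extend uniquely across codimension $2$. Applying this to $Z$ and $G\times Z$, we get a $G$-equivariant $\mu_2$-torsor $Z'\to Z$. Since $[Z'/G]=[Z/\PGL_8]$, the space $Z'$ is smooth over $\bbZ$. By (H), the projection to $X$ extends to a morphism $\phi':Z'\to X$.

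Both spaces are smooth of relative dimension $73$ over $\bbZ$, and $\phi'$ is \'etale outside codimension $2$ by Step 3. Its Jacobian determinant therefore vanishes nowhere. Being \'etale, separated and birational, $\phi'$ is an open immersion. We let $X^\circ$ be its image.
\end{proof}

\subsection{Pointed curves}

By \eqref{eq_normal}, an object of $\cS$ above $u^3+u^2$ has $C\cap\ell=2P+Q+Q'$, with $P,Q,Q'$ distinct. The coordinate $u$ is then determined by $(C,P)$. This is case $E_7$. An object above $u^3$ has $C\cap\ell=3P+Q$ with $P\neq Q$, and $u$ is a coordinate on $\ell\smallsetminus Q$ vanishing at $P$. Such a coordinate amounts to a non-zero tangent vector at $P$, so this is case $\mathfrak e_7$. The next result completes the proof of Theorem \ref{intro1}.

\begin{theorem}\label{thm_stable}
Let $c=u^3$ or $u^3+u^2$. In every characteristic, $X_c^\circ$ is the stable locus of $X_c$.
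\end{theorem}

\begin{proof}
We first show that $X_c^\circ$ is affine. Over $\bbZ[1/2]$ this follows from Proposition \ref{prop_rs}, because $U_c$ is affine.

Now work over $\bbZ[1/3]$. In \eqref{eq_normal}, the coefficient of $y^3z$ is a unit because $C$ is smooth at $P=(0:1:0)$. There is a unique substitution \eqref{eq_subst} which makes this coefficient $1$ and kills those of $x^3z$ and $x^2yz$. Admissibility is automatic, since the only singular point of $K$ lies on $C$. So $\cS_c^+[1/3]$ is the complement of the discriminant in $\bbA^7$, and is affine. The morphism $\cS_c^+\to\cS_c$ is finite \'etale of degree $1$ or $2$, and $X^\circ\to\cS$ is affine. Hence $X_c^\circ[1/3]$ is affine.

The complement of $X_c^\circ$ in $X_c$ thus has pure codimension $1$. The fibres of $X_c\to\Spec\bbZ$ are integral and all meet $X_c^\circ$, so this complement is the closure of its generic fibre.

In characteristic $0$, the regular semisimple and stable loci agree, and are the non-vanishing locus of an invariant function $\Delta$; see \cite[\S1.4]{Tho}. Scale $\Delta$ to have no zero or pole along any fibre. Then $X_c^\circ=\{\Delta\neq0\}$ over $\bbZ$. All stabilizers on this set are finite by Theorem \ref{thm_stack}, so all its orbits are closed, and its points are stable. Conversely, the stable locus is open in the $\bbZ$-scheme $X_c$ \cite{Ses}. It misses the generic fibre of $\{\Delta=0\}$, so it misses all of it.
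\end{proof}

\subsection{Rational orbits}\label{sec_rational}

\begin{proof}[Proof of Theorem \ref{intro2}]
The set $G(k)\backslash X^\circ(k)$ is the set of isomorphism classes of objects of $[X^\circ/G](k)$ whose underlying $G$-torsor is trivial.

A $G$-torsor over $k$ is trivial as soon as the induced $\PGL_8$-torsor is. Indeed, it then comes from $H^1(k,\mu_8/\mu_4)$. This group is a quotient of $H^1(k,\mu_8)$ by Kummer theory, so the torsor comes from $H^1(k,\SL_8)$, which is trivial.

By Theorem \ref{thm_stack} and \eqref{eq_gerbe}, the orbits therefore correspond to isomorphism classes of pairs $(m,\nu)$ with $\ob(\nu)=0$. Fixing the class of $m$ gives the asserted bijection, which is compatible with extension of $k$ by construction. The inclusions of $J(k)/2J(k)$ and $\Sel_2(J)$ are Lemma \ref{lem_ob}.

Finally, let $C$ be any smooth quartic. The partial derivatives of $f$ have no common zero on $C$, so they have only finitely many common zeros. A line that avoids these and is transverse to $C$ is admissible. The geometric automorphism group of $C$ is a finite subgroup of $\PGL_3$, so a general line has trivial stabilizer in it. These conditions define a dense open subset of the dual plane, which has $k$-points when $k$ is infinite.
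\end{proof}

\section{An obstruction to linear parametrizations}\label{sec_obstruction}

We now work over $\bbC$. Above the locus of smooth forms in $\cQ$, the symplectic isomorphisms $A\cong J[2]$ form a finite \'etale Galois cover. Let $\widetilde\cQ$ be the normalization of $\cQ$ in a connected component of this cover. Let $L\subset\cQ$ be the space of forms that do not involve $z$.

We use Boutot's theorem \cite{Bou}: for rings essentially of finite type over a field of characteristic $0$, a pure subring of a ring with rational singularities has rational singularities. This applies in particular to rings of invariants of reductive groups.

\begin{proposition}\label{prop_irrational}
The variety $\widetilde\cQ$ does not have rational singularities above the generic point of $L$.
\end{proposition}

\begin{proof}
Let $\Spec\mathcal A$ be the generic fibre of the morphism $\widetilde\cQ\to L$ given by $f\mapsto g=f(x,y,0)$. The action of $\bbG_m$ that scales $z$ lifts to the family of curves, hence to $\widetilde\cQ$. It makes $\mathcal A$ a non-negatively graded normal domain of dimension $10$, whose degree $0$ part is a finite extension of $\bbC(L)$. The irrelevant ideal $\mathfrak m$ lies above the generic point of $L\subset\cQ$.

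Suppose that $\mathcal A$ has a rational singularity at $\mathfrak m$. Using the $\bbG_m$-action, it has rational singularities everywhere. By Boutot's theorem, so does $M=\operatorname{Proj}\mathcal A$. Rational singularities are Cohen--Macaulay, so
\[ H^2(M,\cO_M)=H^3_{\mathfrak m}(\mathcal A)_0=0. \]
By Hodge symmetry, a resolution $M'$ of $M$ has no non-zero regular 2-form.

Now take $\ell=\{z=0\}$ and the coordinate $u$ of \eqref{eq_pencil}. The cubic $c$ depends only on $g$, and $E_c$ is an elliptic curve over $\bbC(L)$. An isomorphism $A\cong J[2]$ determines a marking up to sign. The period map is $\bbG_m$-invariant, so it gives a rational map
\[ M'\dashrightarrow\Hom(\Lambda,E_c)/\{\pm1\}. \]
By \eqref{eq_normal}, every geometric object of $\cS$ above $c$ has an equation restricting to $g$. So this map is dominant, by Proposition \ref{prop_torelli}.

A non-zero regular 2-form on the abelian variety $\Hom(\Lambda,E_c)$ is invariant under $-1$. After we blow up the 2-torsion points, this involution has divisorial fixed locus, and the form descends to a regular form on the smooth projective quotient. Its pullback to $M'$ is regular and non-zero, a contradiction.
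\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}]
The image of $f$ is open. If it contains $0$, then it contains the generic point of $L$. By Proposition \ref{prop_irrational}, it is enough to show that $\widetilde\cQ$ has rational singularities above the image of $f$.

The group $G'$ has finitely many conjugacy classes of subgroups isomorphic to $(\bbZ/2\bbZ)^6$. So there are such a subgroup $A'$ and a component $X_0$ of the smooth variety $X'^{A'}$ for which $G'\cdot X_0$ is dense in $X'$. After translation, we may assume that $X_0$ meets the open set in the hypothesis. The stabilizer is then the constant group $A'$ on a dense open subset of $X_0$, so $J[2]$ is constant there. Since $X_0$ is normal and dominates $\cQ$, the morphism $X_0\to\cQ$ lifts to $\widetilde\cQ$.

The connected reductive group $N'=N_{G'}(A')^\circ$ acts on $X_0$. The lift is $N'$-invariant, because $\widetilde\cQ\to\cQ$ is finite. Put $X_1=X_0\sslash N'$; it has rational singularities by Boutot's theorem. A theorem of Luna \cite{Lun} states that $X'^{A'}\sslash N_{G'}(A')\to X'\sslash G'$ is finite. So $X_1\to X'\sslash G'$ is finite and surjective. Since $f$ is flat, all fibres of $X_1\to\widetilde\cQ$ have dimension at most $d=\dim X_1-15$.

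Let $b\in X_1$ be a closed point with image $q\in\widetilde\cQ$. Choose $d$ functions vanishing at $b$ that cut the fibre down to an isolated point. The quotient of $\widehat\cO_{X_1,b}$ by these functions is finite over $\widehat\cO_{\widetilde\cQ,q}$, and has a quotient domain of dimension $15$. This domain is a finite extension of the normal domain $\widehat\cO_{\widetilde\cQ,q}$, and the extension is split by the normalized trace. It follows that $\cO_{\widetilde\cQ,q}\to\cO_{X_1,b}$ is pure. By Boutot's theorem, $\widetilde\cQ$ has a rational singularity at $q$.

Finally, $X_1$ maps onto the image of $f$, and the Galois group acts transitively on the fibres of $\widetilde\cQ\to\cQ$. So $\widetilde\cQ$ has rational singularities at every point above this image.
\end{proof}

\end{document}
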